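\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\mathbf{e}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{New covering codes of radius $R$ and codimension $r\ge R+2$ over arbitrary fields, and saturating sets in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
Let $\ell_q(r,R)$ be the least length of a $q$-ary linear code of codimension $r$ and covering radius $R$. Counting shows that it has order at least $q^{(r-R)/R}$. If $R$ does not divide $r$ and the field has no suitable subfield, the published upper bounds exceed this by the factor $(\ln q)^{1/R}$ that a random choice of columns produces. We prove that
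\[
\ell_q(r,R)\le c_R\,q^{(r-R)/R}(\ln\ln q)^{1/R}
\]
for all $R\ge2$, all $r\ge R+2$ and all prime powers $q\ge3$. So the covering density falls from $O(\ln q)$ to $O(\ln\ln q)$. The result includes prime fields and the range $r<2R$, where the corresponding saturating sets are smaller than a line. The proof combines the geometry of numbers with two stages of random choice.

We also construct $1$-saturating sets of at most $(5p+5)/2$ points in $\PG(2,p^2)$, $p$ odd. This solves a problem of Davydov, Marcugini and Pambianco.

\section{Introduction}\label{sec_intro}

Let $\F_q$ be the field with $q=p^h$ elements, $p$ prime. An $[n,n-r]_qR$ code is a linear code over $\F_q$ of length $n$, codimension $r$ and covering radius $R$. Thus $R$ is the least integer such that linear combinations of at most $R$ columns of a parity check matrix exhaust $\F_q^{\,r}$. See \cite{CHLS} for background.

\begin{definition}
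The \emph{length function} $\ell_q(r,R)$ is the least $n$ for which an $[n,n-r]_qR$ code exists. The \emph{covering density} of such a code is $q^{-r}\sum_{j\le R}\binom nj(q-1)^j$.
\end{definition}

\begin{definition}
A subset of $\PG(N,q)$ is \emph{$\rho$-saturating} if every point lies in the span of at most $\rho+1$ of its points, and $\rho$ is least possible. The minimum size of such a set is denoted by $s_q(N,\rho)$.
\end{definition}

Reading columns as points gives $\ell_q(r,R)=s_q(r-1,R-1)$. The order of this function as $q$ grows is a central question of the subject. The next two propositions summarize the known results.

\begin{proposition}\label{prop_known1}
\emph{\cite{DGMP,DMP18,Denaux}} For $r>R$ we have $\ell_q(r,R)>\frac{R}{e}\,q^{(r-R)/R}$. For fixed $r$ and $R$ this order is attained in the following cases:

\textbf{\emph{(i)}} $R$ divides $r$ and $q$ is arbitrary;

\textbf{\emph{(ii)}} $q=(q')^{R/\gcd(r,R)}$ for a prime power $q'$.
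\end{proposition}

In particular, Davydov, Marcugini and Pambianco \cite{DMP18} treat $r=tR$ by a line and ovals, and $r=tR+\frac R2$ by Baer subplanes. The constructions for (ii) need a subfield. For arbitrary $q$ the best bounds come from random or greedy processes. This approach was used in the plane by Kov\'acs \cite{Kovacs} and Nagy \cite{Nagy}, for $R=2,3$ in \cite{BDGMP}, and for $r=tR+1$ in \cite{DMP23}. The recent theorem of Schillewaert and Verstra\"ete on $k$-complete arcs applies to all parameters and gives the following.

\begin{proposition}\label{prop_known2}
\emph{\cite{SV}} For fixed $r>R\ge2$ and $q\to\infty$,
\begin{equation}\label{eq_known}
\ell_q(r,R)\le(1+o(1))\bigl(r(R-1)(R-1)!\bigr)^{1/R}\,q^{(r-R)/R}(\ln q)^{1/R}.
\end{equation}
\end{proposition}

All these general bounds contain the same factor $(\ln q)^{1/R}$.

\begin{problem}\label{probl1}
\emph{(cf.\ \cite{DGMP,DMP23,Denaux})} For arbitrary $q$, close the gap of order $(\ln q)^{1/R}$ between the lower and upper bounds on $\ell_q(r,R)$.
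\end{problem}

In $\PG(2,p^2)$, $p$ prime, the order is known, but the best general construction has $3p-1$ points \cite[Th.\,5.2]{Dav95}.

\begin{problem}\label{probl2}
\emph{\cite[Problem 5]{DMP18}} Find $1$-saturating sets with fewer than $3p-1$ points in $\PG(2,p^2)$ by a method that works for general $p$.
\end{problem}

Sect.~\ref{sec_main} states our results. In Sect.~\ref{sec_hyp} we cover structured unions of hyperplanes at low cost. In Sect.~\ref{sec_short} we show that hyperplanes with small coefficients form such unions. Sect.~\ref{sec_BR} gives the construction ``Boxes+Residues'', which covers almost all other points. These parts are combined in Sect.~\ref{sec_fixed} and extended to infinite code families in Sect.~\ref{sec_lift}. Sect.~\ref{sec_plane} deals with Problem~\ref{probl2}.

\section{The main results}\label{sec_main}

$\bullet$ For all $r\ge R+2$, the gap in Problem \ref{probl1} is reduced exponentially, see Sects.~\ref{sec_hyp}--\ref{sec_lift}.

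\begin{theorem}\label{th_main}
For every $R\ge2$ there is a constant $c_R$ such that, for all $r\ge R+2$ and all prime powers $q\ge3$,
\[
\ell_q(r,R)=s_q(r-1,R-1)\le c_R\,q^{(r-R)/R}(\ln\ln q)^{1/R}.
\]
The corresponding codes have covering density $O_R(\ln\ln q)$.
\end{theorem}

To our knowledge this improves the order of the published bound whenever $r\ge R+2$ and Proposition~\ref{prop_known1} does not apply. For instance, for all $q$,
\[
s_q(4,2)=O\bigl(q^{2/3}(\ln\ln q)^{1/3}\bigr),\qquad s_q(5,3)=O\bigl(q^{1/2}(\ln\ln q)^{1/4}\bigr).
\]
The range $R+2\le r<2R$ deserves attention. There the sets have $o(q)$ points, so over a prime field they cannot be assembled from lines, conics or subgeometries.

Theorem \ref{th_main} does not solve Problem \ref{probl1} completely. A factor $(\ln\ln q)^{1/R}$ remains, and the case $r=R+1$, which includes the plane, is not covered.

The idea of the proof is as follows. Let $q$ be prime and write a syndrome as $(\mu,y)$ with $\mu\in\F_q^R$. Consider the lattice of integer relations among $\mu_1,\ldots,\mu_R$. If it has no unusually short vector, in any of $R+1$ norms, then covering $(\mu,y)$ depends only on data modulo a number of size $(\ln q)^{O(1)}$. A union bound over these data costs $\ln\ln q$. If there is a short vector, then $\mu$ lies on a hyperplane with small coefficients. These hyperplanes are few and are spanned by vectors from small sets, and this saving pays for the full factor $\ln q$.

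Shrinking a union bound to few representative cases goes back to Rogers \cite{Rogers}. Covering the leftover of a random construction by a second one is used for nonlinear codes in \cite{KSV}.

\smallskip
$\bullet$ Problem \ref{probl2} is solved, see Sect.~\ref{sec_plane}.

\begin{theorem}\label{th_plane}
Let $q$ be an odd square. Then
\[
s_q(2,1)\le\begin{cases}(5\sqrt q+3)/2&\text{if }\sqrt q\equiv3\pmod4,\\ (5\sqrt q+5)/2&\text{if }\sqrt q\equiv1\pmod4.\end{cases}
\]
Moreover, for even $R\ge2$ and $r=tR+\frac R2$, $t\ge1$,
\[
\ell_q(r,R)\le\frac R4\Bigl(5+\frac9{\sqrt q}\Bigr)q^{(r-R)/R}.
\]
\end{theorem}

For $q=p^2$ the first bound is less than $3p-1$ for all primes $p\ge7$. Sets of sizes $6$ and $12$ are known for $p=3,5$ \cite{DMP18}. The second bound lowers the leading coefficient for $q=p^2$ from $3R/2$, see \cite[Prop.\,2]{DMP18}, to $5R/4$.

\section{Covering of systems of hyperplanes}\label{sec_hyp}

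\textbf{Notation.} In Sects.~\ref{sec_hyp}--\ref{sec_fixed} the integers $R\ge2$ and $s=r-R\ge2$ are fixed, and $q$ is large. We exclude $R=s=2$, where two skew lines give $\ell_q(4,2)\le2q+2$. Then $s/R>1/(R-1)$, and we put
\[
\alpha=\frac sR,\qquad \varepsilon=\frac12\Bigl(\alpha-\frac1{R-1}\Bigr),\qquad \gamma=\frac1{R-1}+\varepsilon=\alpha-\varepsilon,\qquad L=(\ln q)^{R^2}.
\]
All constants, implied or named, depend only on $r$ and $R$. The unit vectors are $\e_1,\e_2,\ldots$. A vector is \emph{covered} by $S\subseteq\F_q^{\,r}$ if it is a linear combination of at most $R$ vectors of $S$. A subset of $\F_q^{\,r}$ is \emph{negligible} if it has $O(q^{r-\eta})$ elements for a constant $\eta>0$.

\begin{lemma}\label{lem_complete}
If $S$ covers $\F_q^{\,r}$ apart from a negligible set, then the union of $O(1)$ images of $S$ under $\GL_r(\F_q)$ covers all of $\F_q^{\,r}$.
\end{lemma}
\begin{proof}
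A given nonzero vector is left uncovered by a uniformly random image of $S$ with probability $O(q^{-\eta})$. Take $\lfloor r/\eta\rfloor+1$ independent images. The expected number of uncovered vectors is then less than $1$.
\end{proof}

\begin{definition}
A \emph{system} in a vector space is a tuple $(W_1,\ldots,W_j)$ of nonempty subsets. Its \emph{width} is $\max|W_i|$ and its \emph{weight} is $\prod|W_i|$. It \emph{spans} the vectors $\sum\nu_iw_i$, where $w_i\in W_i$ and the $\nu_i$ are scalars. The \emph{extension} of a system $(W_1,\ldots,W_{R-1})$ in $F^R$ is the system
\[
(W_1\times\{0\},\ldots,W_{R-1}\times\{0\},\{\e_{R+1}\})
\]
in $F^{R+1}$. It has the same width and weight.
\end{definition}

\begin{lemma}\label{lem_systems}
Consider a list of $O((\ln q)^{R-1})$ systems $(W_1,\ldots,W_R)$ in $\F_q^{R+1}$, each of width at most $q^\gamma$ and weight $O(q/L)$. Then some set of $O(q^\alpha)$ vectors covers, apart from a negligible set, every $x\in\F_q^{\,r}$ whose first $R+1$ coordinates form a vector spanned by a system of the list.
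\end{lemma}
\begin{proof}
Put $N=q^\alpha/(\ln q)^{R-1}$. It suffices to treat one system with $O(N)$ vectors. Let $N_i=\lceil N/|W_i|\rceil$. Then
\[
N_i\ge q^{\varepsilon/2},\qquad N_i|W_i|\le2N,\qquad \prod_{i=1}^RN_i\ge \frac{N^R}{\prod|W_i|}\ge2q^{s-1}\ln q .
\]
Put $M_0=2q^{s-1}(\ln q)/N_R$. Decrease $N_1,\ldots,N_{R-1}$ one unit at a time, keeping them positive, until $M=N_1\cdots N_{R-1}$ satisfies $M_0\le M\le\max(1,2M_0)$. This is possible because one step at most halves $M$. Now $Mq^{1-s}=O(q^{-\eta})$ for a constant $\eta>0$.

Choose independent uniform vectors $y_{ij}\in\F_q^{s-1}$ for $i\le R$, $j\le N_i$. Let $S$ consist of all $(w,y_{ij})$ with $w\in W_i$. Then $|S|\le2RN$.

Let $x=(\sum\nu_iw_i,\,y)$, where $w_i\in W_i$ and $y\in\F_q^{s-1}$. The vectors of this form with some $\nu_i=0$ number $O(q\cdot q^{R-1}\cdot q^{s-1})=O(q^{r-1})$. So assume that all $\nu_i\ne0$. Any two of the $M$ sums $\sum_{i<R}\nu_iy_{ij_i}$ coincide with probability $q^{1-s}$. By Markov's inequality, with probability at least $1-Mq^{1-s}$ there are at most $M/2$ coinciding pairs, and hence at least $M/2$ distinct sums. In that event, the probability that no vector $y-\nu_Ry_{Rj}$ is one of these sums is at most
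\[
\Bigl(1-\frac{M}{2q^{s-1}}\Bigr)^{N_R}\le\exp\Bigl(-\frac{M_0N_R}{2q^{s-1}}\Bigr)=\frac1q .
\]
If one of them is such a sum, $x$ is covered. So the expected number of uncovered vectors $x$ is $O(q^{r-\eta}+q^{r-1})$.
\end{proof}

\section{Hyperplanes with small coefficients}\label{sec_short}

We work in two settings at once. Each consists of a ring $\OO$ with an absolute value, an element $\tau\in\OO$ with $|\tau|=\beta$, a residue field $F$ of $\OO$, and an $F$-vector space $E$ with $Q$ elements.

\smallskip
\textbf{(Z)} $\OO=\Z$ with the usual absolute value, $\tau=\beta=2$, $F=\F_p$, and $E=\F_p^{\,c}$ with $1\le c\le R-1$. Here $Q=p^c$.

\textbf{(P)} $\OO=\F_p[T]$, $|a|=p^{\deg a}$, $\tau=T$, $\beta=p$, and $F=E=\F_q=\F_p(\theta)$, where $T$ maps to $\theta$. Here $Q=q$.
\smallskip

In both settings $|F|\ge Q^{1/(R-1)}$, and an element $a\in\OO$ with $0<|a|<|F|$ has nonzero image in $F$. For $u\in\OO^R$ put $|u|=\max|u_j|$. A \emph{box} with \emph{sides} $V_1,\ldots,V_R$, each a nonnegative power of $\beta$, is the set
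\[
\B=\{u\in\OO^R:\ |u_j|\le V_j\text{ for all }j\}.
\]
With $V=\prod V_j$ we have $V\le|\B|=O(\beta^RV)$, and $|\B|=p^RV$ in setting (P). We associate with the box the norm $\|w\|=\max_jV_j|w_j|$.

We use three standard facts.

\textbf{(F1)} A submodule of $\OO^R$ of finite index $m$ contains a nonzero vector $u$ with $|u|\le m^{1/R}$. It also has a basis with $\prod|b_j|\le C_0m$, where $C_0$ depends only on $R$. See \cite{Cassels} for (Z) and \cite{Mahler} for (P).

\textbf{(F2)} A Euclidean lattice of rank $R-1$ and covolume $\Delta$ has a basis whose lengths have product $O(\Delta)$ \cite{Cassels}.

\textbf{(F3)} In setting (P), a submodule of $\OO^R$ of rank $R-1$ has a basis $w_1,\ldots,w_{R-1}$ in shifted Popov form \cite{BLV}. That is, after renumbering the coordinates, the $i$-th entry of $w_i$ is monic of some degree $d_i$, we have $\|w_i\|=V_ip^{d_i}$, and the $i$-th entries of the other basis vectors have degree less than $d_i$.

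\begin{lemma}\label{lem_short}
There is a constant $\delta\in(0,1/R^2)$ with the following property. Let $Q$ be large, let $\beta\le Q^\delta$, and let $\B$ be a box with all sides between $Q^{1/R-\delta}$ and $Q^{1/R+\delta}$. Then there is a list of $O((\ln Q)^{R-1})$ systems $(W_1,\ldots,W_{R-1})$ in $F^R$, of width at most $Q^\gamma$ and weight $O(|\B|/\beta)$, such that the following holds. With at most $Q^{R-\delta}$ exceptions, each $\mu\in E^R$ satisfying $u\cdot\mu=0$ for some nonzero $u\in\B$ can be written as
\begin{equation}\label{eq_span}
\mu=\sum_{i=1}^{R-1}\nu_iw_i,\qquad \nu_i\in E,\quad w_i\in W_i\text{ linearly independent},
\end{equation}
for some system of the list.
\end{lemma}
\begin{proof}
Below, the constants in exponents $O(\delta)$ depend only on $R$, and $\delta$ is taken small enough. Put
\[
U=Q^{1/R+\delta},\qquad H=Q^{1/(R(R-1))-4R\delta}.
\]
Then $H\le U<|F|$, so each nonzero $u\in\B$ has nonzero image in $F^R$. Call $u$ \emph{exceptional} if $u\cdot w=0$ for some nonzero $w\in\OO^R$ with $|w|\le H$.

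We first count the exceptional vectors. We may take $w$ primitive. Let $|w_j|=|w|$. A vector $u$ orthogonal to $w$ is determined by its coordinates other than $u_j$. These satisfy a linear congruence modulo $w_j$, which has $|w|^{R-2}$ solutions because $w$ is primitive. Each residue class modulo $w_j$ has $O(\beta U/|w|)$ elements of absolute value at most $U$. So $O((\beta U)^{R-1}/|w|)$ vectors of $\B$ are orthogonal to $w$. Since $\sum_{0<|w|\le H}|w|^{-1}=O(\beta^RH^{R-1})$, the number of exceptional vectors is
\[
O\bigl(\beta^{2R}(UH)^{R-1}\bigr)=O\bigl(Q^{1-(R+1)\delta}\bigr).
\]
Each of them annihilates $Q^{R-1}$ vectors $\mu$. This accounts for the exceptions.

Now let $u\in\B$ be nonzero and not exceptional, and put $\Gamma=\{w\in\OO^R:u\cdot w=0\}$. This is a direct summand of $\OO^R$ of rank $R-1$. Hence any basis of $\Gamma$ maps to a basis of the hyperplane of $F^R$ orthogonal to $u$, and gives a representation \eqref{eq_span} of every $\mu$ with $u\cdot\mu=0$. The signed maximal minors of a basis form a primitive vector of which $u$ is a multiple. So the minor omitting column $j$ has absolute value at most $V_j$. Also, every nonzero $w\in\Gamma$ satisfies
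\begin{equation}\label{eq_low}
\|w\|\ge Q^{1/R-\delta}H=Q^{1/(R-1)-O(\delta)}\ge\max_jV_j .
\end{equation}
We will choose a basis with $\prod\|w_i\|=O(V)$. As $V=Q^{1+O(\delta)}$, inequality \eqref{eq_low} then gives $\|w_i\|\le Q^{1/(R-1)+O(\delta)}$ for all $i$.

\textbf{(Z)} Multiply the $j$-th coordinate by $V_j$ for each $j$. All maximal minors become at most $V$ in absolute value, so $\Gamma$ becomes a lattice of covolume $O(V)$. Take the basis from (F2). Let $Y_i$ be the power of $2$ with $\|w_i\|\le Y_i<2\|w_i\|$, and put $W_i=\{w:\|w\|\le Y_i\}$. By \eqref{eq_low}, $|W_i|\le3^RY_i^R/V$. Hence $\prod|W_i|=O(V^R/V^{R-1})=O(|\B|)$.

\textbf{(P)} Take the basis from (F3) and put $d=\sum d_i$. The minor omitting the last column has degree $d$. So $p^d\le V_R$ and $\prod\|w_i\|\le V$. Let $W_i$ consist of the vectors such that the $i$-th entry is monic of degree $d_i$, the $k$-th entry has degree less than $d_k$ for $k\ne i,R$, and the last entry has absolute value at most $\|w_i\|/V_R$. By \eqref{eq_low},
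\[
|W_i|=p^d\cdot p\|w_i\|/V_R\le p\|w_i\|.
\]
Hence $\prod|W_i|\le p^{R-1}V=|\B|/p$.

In both cases $w_i\in W_i$ and $|W_i|\le Q^{1/(R-1)+O(\delta)}\le Q^\gamma$. The system is determined by the numbers $Y_i$, or by the numbers $d_i$ and the ordering of the coordinates. So $O((\ln Q)^{R-1})$ systems occur. Their images in $F^R$ form the list.
\end{proof}

\section{Construction ``Boxes+Residues''}\label{sec_BR}

We keep the settings (Z) and (P) and the constant $\delta$ of Lemma \ref{lem_short}. Put $\sigma=3R^2+2R+1$. Let $K$ be a power of $\beta$ with
\begin{equation}\label{eq_K}
K_0\le K\le Q^{\delta/\sigma},
\end{equation}
where $K_0$ is a large constant. In particular, $\beta\le K$ and $Q$ is large.

\subsection{The construction}

Let $X$ be the power of $\beta$ with $Q^{1/R}/\beta<X\le Q^{1/R}$, and put $Y=XK^{3R}$. Let $\lambda$ be the power of $\tau$ with $|\lambda|=K^\sigma$. Its image in $F$ is nonzero. Put
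\[
I=\{a\in\OO:|a|<(R+1)Y\}\ \text{ in (Z)},\qquad I=\{a\in\OO:|a|<Y\}\ \text{ in (P)}.
\]
In both cases $|I|=O(Y)$. For a large constant $C_1$, define $\pi$ by
\begin{equation}\label{eq_pi}
\pi^R\Bigl(\frac{Y^R}{C_0Q}\Bigr)^s=C_1\ln K .
\end{equation}
Since $Y^R/Q\ge K^{3R^2-R}$, we have $\pi<1$ when $K_0$ is large.

\smallskip
\noindent\textbf{Construction BR. (``Boxes+Residues'')} Choose $\mathcal T_1,\ldots,\mathcal T_R\subseteq(\OO/\lambda\OO)^s$ at random, putting each element in each set independently with probability $\pi$. Let $A_i$ be the image in $F^s$ of
\[
\{a\in I^s:\ a\bmod\lambda\in\mathcal T_i\}.
\]
The columns of the construction are the vectors $(\e_i,a)\in F^R\times F^s$ with $a\in A_i$, $1\le i\le R$.

\subsection{Saturation of Construction BR}

\begin{proposition}\label{prop_BR}
There are an outcome of Construction BR with
\[
|A_i|=O\bigl(Q^\alpha(\ln K)^{1/R}\bigr),\qquad i=1,\ldots,R,
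\]
and a list of $O((\ln Q)^{R-1})$ systems $(W_1,\ldots,W_{R-1})$ in $F^R$, of width at most $Q^\gamma$ and weight $O(Q/K)$, such that all but $O(Q^{R-\delta})$ vectors $\mu\in E^R$ have one of the following properties.

\textbf{\emph{(a)}} For every $y\in E^s$ there are $a_i\in A_i$ with $(\mu,y)=\sum_{i=1}^R\mu_i(\e_i,a_i)$.

\textbf{\emph{(b)}} The vector $\mu$ has the form \eqref{eq_span} for a system of the list.
\end{proposition}
\begin{proof}
Put $\Lambda(\mu)=\{u\in\OO^R:u\cdot\mu=0\}$ and
\[
\B_0=\{u:|u|\le X/K^2\},\qquad \B_i=\{u:|u|\le KY,\ \lambda\mid u_i\},\quad i=1,\ldots,R.
\]
Call $\mu$ \emph{good} if $\Lambda(\mu)$ has no nonzero vector in any of these $R+1$ sets.

1) \emph{Vectors that are not good.} The set $\B_0$ is a box, and $\B_i$ becomes a box when its $i$-th coordinate is divided by $\lambda$. By \eqref{eq_K}, all these boxes satisfy the hypotheses of Lemma~\ref{lem_short}. Their sizes are
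\[
|\B_0|=O\bigl((\beta X/K^2)^R\bigr)=O(Q/K),\qquad |\B_i|=O\bigl((\beta KY)^R/K^\sigma\bigr)=O(Q/K).
\]
The rescaling is invertible over $F$. So Lemma \ref{lem_short} gives a list for which all but $O(Q^{R-\delta})$ of the vectors that are not good satisfy (b). It remains to arrange (a) for every good $\mu$.

2) \emph{Many solutions.} Let $\mu$ be good. Every nonzero $u\in\Lambda(\mu)$ has $|u|>Q^{1/R}/K^3$. By (F1), the index of $\Lambda(\mu)$ exceeds $Q/K^{3R}>Q/|F|$. The image of the map $u\mapsto u\cdot\mu$ is an $F$-subspace of $E$, so it is all of $E$, and the index is $Q$. Take a basis $b_1,\ldots,b_R$ as in (F1). Then
\[
|b_j|\le C_0Q\,(Q^{1/R}/K^3)^{1-R}\le C_0Y/K^2<Y/R .
\]

Let $y=(y_1,\ldots,y_s)\in E^s$. Reducing modulo the basis, we find $u^{(k)}\in\OO^R$ with $u^{(k)}\cdot\mu=y_k$ and $|u^{(k)}|<Y$. Put $D_j=\{a\in\OO:|a|<Y/|b_j|\}$, so that $|D_j|\ge Y/|b_j|$. Let $\mathcal M(\mu,y)$ be the set of $s\times R$ matrices with rows
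\[
u^{(k)}+\sum_{j=1}^Rn_{kj}b_j,\qquad n_{kj}\in D_j,\quad k=1,\ldots,s.
\]
Every such matrix has entries in $I$ and maps $\mu$ to $y$. Moreover,
\begin{equation}\label{eq_many}
|\mathcal M(\mu,y)|\ge\bigl(Y^R/(C_0Q)\bigr)^s .
\end{equation}
To obtain (a), it suffices to find a matrix of $\mathcal M(\mu,y)$ whose $i$-th column lies modulo $\lambda$ in $\mathcal T_i$ for every $i$. Call such a matrix \emph{selected}.

3) \emph{Independence.} Two distinct matrices of $\mathcal M(\mu,y)$ differ in some row by a nonzero vector $u\in\Lambda(\mu)$ with $|u|<2RY\le KY$. As $\mu$ is good, no coordinate of $u$ is divisible by $\lambda$. So for every $i$ the $i$-th columns of the two matrices are distinct modulo $\lambda$. Consequently the matrices are selected independently, each with probability $\pi^R$. By \eqref{eq_pi} and \eqref{eq_many}, none is selected with probability at most $K^{-C_1}$.

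4) \emph{The union bound.} The event that no matrix is selected depends on $(\mu,y)$ only through the set $\mathcal M(\mu,y)\bmod\lambda$. This set is determined by the residues of the $b_j$ and $u^{(k)}$ modulo $\lambda$ and by the sets $D_j$. There are $K^{\sigma R(R+s)}$ choices for the residues. Since $Y/|b_j|<K^{3R+2}$, there are at most $K^{3R+2}$ choices for each $D_j$. So only $K^{O(1)}$ distinct events occur, with an exponent independent of $C_1$. For $C_1$ large enough, (a) holds for all good $\mu$ with probability greater than $1/2$.

Finally, by Markov's inequality, with probability at least $1/2$ we have
\[
\sum_i|A_i|\le2R\pi|I|^s=O\bigl(Q^{s/R}(\ln K)^{1/R}\bigr).
\]
Some outcome has both properties.
\end{proof}

\section{New codes with fixed radius and fixed codimension}\label{sec_fixed}

\begin{theorem}\label{th_fixed}
For fixed $R\ge2$ and $r\ge R+2$ we have $\ell_q(r,R)=O(q^\alpha(\ln\ln q)^{1/R})$ for all $q\ge3$.
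\end{theorem}

We may assume that $q$ is large. By Lemma \ref{lem_complete}, it suffices to cover $\F_q^{\,r}$, apart from a negligible set, by $O(q^\alpha(\ln\ln q)^{1/R})$ vectors. The resulting code has radius exactly $R$: by counting, a smaller radius would need length of order at least $q^{(s+1)/(R-1)}$. We write vectors as $x=(\mu,y)\in\F_q^R\times\F_q^s$ and put $B=2\sigma/\delta$.

\subsection{Small characteristic}

Let $p\le L^B$. Use setting (P), and let $K$ be the least power of $p$ with $K\ge L$. Then $K\le L^{B+1}$, so \eqref{eq_K} holds and $\ln K=O(\ln\ln q)$. Apply Proposition~\ref{prop_BR}. The columns of Construction BR cover all $x$ for which $\mu$ satisfies (a). Lemma~\ref{lem_systems}, applied to the extensions of the systems, handles (b). The remaining vectors form a negligible set. This proves Theorem \ref{th_fixed} in this case.

\subsection{Large characteristic}

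Let $p>L^B$; this includes the prime fields. Write $q=p^h$ and $h=Rn+c$ with $0\le c\le R-1$. Let $\F_q=\F_p(\theta)$, and let $P$ be the $\F_p$-span of $1,\theta,\ldots,\theta^{n-1}$. We reduce the problem to setting (Z).

\smallskip
1) \emph{Singular vectors.} Let $\B$ be the set of $u\in\F_p[T]^R$ with $\deg u_j\le n$ for $j\le c$ and $\deg u_j<n$ for $j>c$. Then $|\B|=q$. Call $x=(\mu,y)$ \emph{singular} if $u(\theta)\cdot\mu=0$ for some nonzero $u\in\B$, and \emph{regular} otherwise.

The singular vectors lie on at most $(q-1)/(p-1)$ hyperplanes. If $p>q^{\delta/2}$, they form a negligible set. If $p\le q^{\delta/2}$, then $\B$ is a box with sides between $q^{1/R}/p^2$ and $q^{1/R}$. Lemma~\ref{lem_short} in setting (P) gives systems of weight $O(q/p)=O(q/L)$. By Lemma~\ref{lem_systems}, applied to their extensions, $O(q^\alpha)$ vectors cover all singular vectors apart from a negligible set.

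\smallskip
2) \emph{Shadows and lifts.} Let $x$ be regular, and put $Z=\mu_1P+\dots+\mu_RP$. Then $Z$ has dimension $Rn$ over $\F_p$, and the classes of $\theta^n\mu_1,\ldots,\theta^n\mu_c$ form a basis of $\F_q/Z$. If $c=0$, then $Z=\F_q$. The $Rq^\alpha$ vectors $(\e_i,b)$, $b\in P^s$, then cover every regular $x$, and the proof is complete.

Let $c\ge1$. Use the above basis to identify $\F_q/Z$ with $E=\F_p^{\,c}$. The \emph{shadow} of $x$ is
\[
\bar x=(\theta^n\mu,\,y)\bmod Z\ \in E^r .
\]
It belongs to the set $\Omega$ of vectors in $E^r$ whose first $R$ coordinates span $E$.

Let $m\in\{1,s\}$. The \emph{lifts} of $z=(w,a)\in\F_p^R\times\F_p^m$ are the $p^{nm}$ vectors $(w,\theta^na+b)\in\F_q^{R+m}$ with $b\in P^m$.

\begin{lemma}\label{lem_shadow}
Let $x$ be regular, and let $z_i=(w_i,a_i)\in\F_p^R\times\F_p^m$, where $w_1,\ldots,w_R$ form a basis of $\F_p^R$. Suppose that the first $R+m$ coordinates of $\bar x$ form the vector $\sum\zeta_iz_i$ with $\zeta_i\in E$. Then the first $R+m$ coordinates of $x$ form an $\F_q$-linear combination of $R$ vectors, one lift of each $z_i$.
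\end{lemma}
\begin{proof}
Write $\mu=\sum\nu_iw_i$ with $\nu_i\in\F_q$. The $\nu_i$ and the $\mu_j$ are $\F_p$-linear combinations of each other, so $Z=\sum\nu_iP$. Comparing the first $R$ coordinates of $\bar x$ gives $\zeta_i=\theta^n\nu_i\bmod Z$. Therefore
\[
(y_1,\ldots,y_m)-\sum\nu_i\theta^na_i\in Z^m .
\]
This difference equals $\sum\nu_ib_i$ for some $b_i\in P^m$. The lifts $(w_i,\theta^na_i+b_i)$ are as required.
\end{proof}

3) \emph{General position.} Use setting (Z) with $Q=p^c$, and let $K$ be the power of $2$ with $L\le K<2L$. Then $K\le L^2<p^{\delta/\sigma}$, so \eqref{eq_K} holds. Apply Proposition~\ref{prop_BR}.

For a vector $\xi$, let $\xi'$ denote its first $R+1$ coordinates. Call $\xi\in E^r$ \emph{admissible} if its first $R$ coordinates satisfy (a) or (b). For each admissible $\xi$ fix vectors $z_1,\ldots,z_R$ of one of two kinds:

\smallskip
(a) columns $z_i\in\F_p^{\,r}$ of Construction BR, one for each $i$, with $\xi\in\sum Ez_i$;

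(b) independent vectors $z_i\in\F_p^{R+1}$, one from each set of an extended system, with $\xi'\in\sum Ez_i$.
\smallskip

\noindent In both cases $z_1',\ldots,z_R'$ span a hyperplane $\Pi(\xi)$ of $\F_p^{R+1}$.

Let $g\in\GL_{R+1}(\F_p)$ act on the first $R+1$ coordinates. Say that $g$ \emph{serves} $\bar x\in\Omega$ if $\xi=g^{-1}\bar x$ is admissible and $\e_{R+1}\notin g\Pi(\xi)$. The second condition means that the first $R$ coordinates of $gz_1,\ldots,gz_R$ form a basis of $\F_p^R$. So Lemma \ref{lem_shadow} applies to these vectors, with $m=s$ for kind (a) and $m=1$ for kind (b).

Fix $\bar x\in\Omega$ and choose $g$ uniformly. Then $\xi'$ is uniform among the $(R+1)$-tuples that span $E$. These form at least half of $E^{R+1}$, so $\xi$ fails to be admissible with probability $O(Q^{-\delta})$.

Now condition on an admissible value of $\xi$. Regard $\bar x'$ as an $(R+1)\times c$ matrix over $\F_p$, and let $C$ be its column space. Then $C\subseteq g\Pi(\xi)$. The matrix $g$ is uniform in a coset of the group fixing $C$ pointwise. This group is transitive on the hyperplanes containing $C$, so $g\Pi(\xi)$ is uniform among them. The first $R$ rows of $\bar x'$ have rank $c$, whence $\e_{R+1}\notin C$. Thus $\e_{R+1}\in g\Pi(\xi)$ with probability less than $1/p$.

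So $g$ fails to serve $\bar x$ with probability $O(p^{-\delta})$. Since $|\Omega|\le p^{Rr}$, there is a set $G$ of $O(1)$ matrices such that every $\bar x\in\Omega$ is served by some $g\in G$.

\smallskip
4) \emph{The covering set.} Take all lifts of the vectors $gz$, where $g\in G$ and $z$ is a column of Construction BR. Their number is
\[
O\bigl(p^{ns}Q^{s/R}(\ln K)^{1/R}\bigr)=O\bigl(q^\alpha(\ln\ln q)^{1/R}\bigr).
\]
By Lemma \ref{lem_shadow}, they cover every regular $x$ whose shadow is served with kind (a).

For each $g\in G$ and each extended system $(W_1,\ldots,W_R)$, replace $W_i$ by the set of all lifts of the vectors of $gW_i$. This gives $O((\ln q)^{R-1})$ systems in $\F_q^{R+1}$. Their weight is $O(p^{Rn}Q/K)=O(q/L)$. Their width is at most
\[
p^nQ^\gamma=(q/Q)^{1/R}Q^\gamma\le q^\gamma .
\]
By Lemma \ref{lem_shadow}, they span $x'$ for every regular $x$ whose shadow is served with kind (b). By Lemma~\ref{lem_systems}, a further $O(q^\alpha)$ vectors cover all these $x$ apart from a negligible set. Together with step 1, this completes the proof of Theorem~\ref{th_fixed}.\qed

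\begin{remark}
The hypothesis $r\ge R+2$ is needed for Lemma \ref{lem_systems}. The hyperplanes of Sect.~\ref{sec_short} are spanned by sets of unequal sizes, and the last $s-1$ coordinates are used to equalize them. For $r=R+1$ no such coordinate is available.
\end{remark}

\section{New infinite code families with fixed radius and increasing codimension}\label{sec_lift}

We use a simple form of Davydov's $q^m$-concatenating construction, see \cite{Dav95,DGMP,DMP18}, and include the short proof.

\begin{lemma}\label{lem_lift}
If an $[n_0,n_0-r_0]_qR$ code exists and $q^m\ge n_0$, then $\ell_q(r_0+Rm,R)\le q^m(n_0+R)$.
\end{lemma}
\begin{proof}
Let $\mathbf h_1,\ldots,\mathbf h_{n_0}$ be the columns of a parity check matrix, and choose distinct elements $\beta_1,\ldots,\beta_{n_0}\in\F_{q^m}$. In $\F_q^{\,r_0}\times\F_{q^m}^R$ take the columns
\[
(\mathbf h_j,\xi,\beta_j\xi,\ldots,\beta_j^{R-1}\xi)\quad\text{and}\quad(0,\xi\e_i),\qquad \xi\in\F_{q^m}.
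\]
Given $(f,v)$, write $f$ as a combination of $k\le R$ distinct old columns with nonzero coefficients. A Vandermonde system gives columns of the first type that match $f$ and the first $k$ entries of $v$. The other $R-k$ entries need one column of the second type each. Projection to $\F_q^{\,r_0}$ shows that the radius is not less than $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Write $r=r_0+Rm$ with $R+2\le r_0\le2R+1$. By Theorem~\ref{th_fixed}, there is $m_0=m_0(R)$ such that $\ell_q(r_0,R)\le q^{m_0}$ for all $q\ge3$. For $m\ge m_0$, Lemma~\ref{lem_lift} and Theorem~\ref{th_fixed} give the bound, since $q^mq^{(r_0-R)/R}=q^{(r-R)/R}$. The finitely many codimensions with $m<m_0$ are covered by Theorem~\ref{th_fixed} directly. The density of a code of length $n$ is $O_R(n^Rq^{R-r})$, which here is $O_R(\ln\ln q)$.
\end{proof}

\section{New $1$-saturating sets in planes of odd square order}\label{sec_plane}

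Let $q=k^2$ be odd, and fix $\omega\in\F_q\setminus\F_k$. Put $m=(k-1)/2$, and let $g$ generate $\F_k^*$.

We need a set $J\subset\Z_m^2$ of pairs $(i,j)$ on which each of $i$, $j$ and $i-j$ takes every value in $\Z_m$. If $m$ is odd, take the $m$ pairs $(i,-i)$. If $m$ is even, take the $m+1$ pairs
\[
(i,-i)\ \text{ for }0\le i<\tfrac m2,\qquad (i,-i-1)\ \text{ for }\tfrac m2\le i<m,\qquad (0,\tfrac m2).
\]

We use affine coordinates $(x,y)$. Consider a point $(x,y_0+\omega y_1)$ with $x\in\F_k\setminus\{0,1\}$, $y_0\in\F_k$ and $y_1\in\F_k^*$. Its \emph{label} is
\[
(u,v)=\Bigl(\frac{y_1}{x},\ \frac{y_1}{x-1}\Bigr).
\]
Every pair of distinct elements of $\F_k^*$ is a label. The ratio $u/v=(x-1)/x$ determines $x$.

\smallskip
\noindent\textbf{Construction SL. (``Sublines+Labels'')} Let $S$ consist of

$\bullet$ the $2k$ points $(0,a)$ and $(1,a)$ with $a\in\F_k$;

$\bullet$ the point $O$ at infinity on the vertical lines, and one more point at infinity;

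$\bullet$ for each $(i,j)\in J$, one point with label $(g^{2i},g^{2j+1})$.

\begin{proof}[Proof of Theorem \ref{th_plane}]
We have $|S|=2k+2+|J|$, which is the stated size. The line at infinity and the lines $x=0$, $x=1$ are secants of $S$.

The secant through $(0,a)$ and $(1,b)$ is $y=(1-x)a+xb$. If $x\notin\F_k$, then $1-x$ and $x$ form a basis of $\F_q$ over $\F_k$, so $(x,y)$ lies on such a secant. If $y\in\F_k$, take $a=b=y$.

Every remaining point $A$ has a label $(u,v)$. Either $u$ is a square in $\F_k$, or $v$ is a non-square, or $u/v$ is a non-square. By the choice of $J$, some labelled point $A'\in S$ has the same value of $u$, of $v$, or of $u/v$.

If $A$ and $A'$ have the same abscissa, then $A$ lies on the secant $OA'$. This includes the case of equal ratios. Suppose that the abscissas differ and the values of $u$ agree. On the line $AA'$, the $\omega$-component of $y$ then equals $ux$ for all $x\in\F_k$. So this line meets $x=0$ in a point of $S$, and it is a secant. If the values of $v$ agree, the component equals $v(x-1)$, and the line meets $x=1$ in a point of $S$. Hence $S$ is $1$-saturating.

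Since $|S|\le q$, Lemma \ref{lem_lift} gives $\ell_q(2t+1,2)\le\frac12(5k+9)q^{t-1}$ for all $t\ge1$. The direct sum of $R/2$ such codes has radius $R$ and codimension $tR+\frac R2$. This gives the second bound.
\end{proof}

\end{document}
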